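\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\PP{{\bf P}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Def}{Def}
\def\prim{{\rm prim}}
\def\tilde{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{On the Coniveau of the Kernels of Big Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lie Fu proved that the kernel of the cup product with a big cohomology class is supported on a divisor, provided that the Lefschetz standard conjecture holds for the variety and for certain auxiliary varieties. We bound unconditionally the part of the kernel which is not supported on a divisor by a stable birational invariant. This invariant vanishes, for instance, for uniruled fourfolds and for all varieties dominated by products of curves, surfaces and abelian varieties. We then show that its vanishing is the optimal hypothesis in each degree. Finally, the statement for all varieties, even restricted to big divisors, is equivalent to the Lefschetz standard conjecture.
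\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n$. We write $N^cH^k(X)$ for the space of classes in $H^k(X)=H^k(X,\Q)$ which vanish outside a closed algebraic subset of codimension at least $c$. According to the generalized Hodge conjecture \cite{Gro}, a sub-Hodge structure $L\subset H^k(X)$ with $L^{k,0}=0$ should lie in $N^1H^k(X)$, that is, it should be \emph{supported on a divisor}.

Positivity produces such sub-Hodge structures. A class $\gamma\in H^{2n-2k}(X)$ is \emph{big} if a positive multiple of it equals $A^{n-k}+[E]$, with $A$ an ample divisor and $E$ an effective cycle. Building on an argument of Voisin \cite{Voi10}, Fu observed that the kernel of $\gamma$ on $H^k(X)$ has no $(k,0)$-part. This led him to the following conjecture \cite[Conjecture 3.4]{Fu}.

\begin{conj}[Fu]\label{conj}
For $0\leq k\leq n$ and every big class $\gamma\in H^{2n-2k}(X)$, the space
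$$L_\gamma:=\Ker\left(\cup\gamma: H^k(X)\to H^{2n-k}(X)\right)$$
is supported on a divisor.
\end{conj}

The main theorem of \cite{Fu} deduces Conjecture \ref{conj} from the Lefschetz standard conjecture, which predicts that the inverses of the hard Lefschetz isomorphisms are induced by algebraic cycles. The standard conjecture is used there both for $X$ and for auxiliary varieties built from $E$. The latter can be dispensed with when $k\leq5$ \cite[Remark 5.1]{Fu}. Products of semiample or nef divisors are much more rigid than big classes, and for their kernels we refer to \cite{dCM} and \cite{Hu}.

In this paper we determine what is really needed for Fu's theorem. If $A$ is ample, then $A^{n-k}$ injects $N^1H^k(X)$ into $N^{n-k+1}H^{2n-k}(X)$. We call
$$\delta_k(X):=\dim N^{n-k+1}H^{2n-k}(X)-\dim N^1H^k(X)\geq 0$$
the \emph{defect} of $X$ in degree $k$. It is a stable birational invariant, and it vanishes if $X$ alone satisfies the Lefschetz standard conjecture in the single degree $k$ (Proposition \ref{defect}). Our first result assumes no conjecture.

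\begin{thm}[cf.\ Theorem \ref{main}]\label{main0}
For every big class $\gamma\in H^{2n-2k}(X)$,
$$\dim L_\gamma/\left(L_\gamma\cap N^1H^k(X)\right)\leq\delta_k(X).$$
In particular, $L_\gamma$ is supported on a divisor if $\delta_k(X)=0$. The same holds with real coefficients for real big classes.
\end{thm}

\textbf{Example.} Conjecture \ref{conj} holds in every degree for uniruled fourfolds, and for any variety rationally dominated by a product of curves, surfaces and abelian varieties (Corollary \ref{cases}). The Lefschetz standard conjecture is not known for either class. The second one contains the blow-ups of projective spaces along arbitrary smooth subvarieties.
\medskip

The hypothesis $\delta_k=0$ cannot be weakened, in the following sense.

\begin{thm}[= Theorem \ref{converse}]\label{converse0}
Let $X$ be a smooth projective variety and $0\leq k\leq\dim X$.
\begin{enumerate}
\item[(i)] $\delta_k(X)=0$ if and only if Conjecture \ref{conj} holds in degree $k$ for the real big classes on all smooth projective varieties stably birational to $X$.
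\item[(ii)] If Conjecture \ref{conj} holds in degree $k$ for the rational big classes on all smooth projective varieties stably birational to powers of $X$, then $\delta_k(X)=0$.
\end{enumerate}
Hence, for each $k$, Conjecture \ref{conj} in degree $k$ is equivalent to the vanishing of $\delta_k$ for all smooth projective varieties.
\end{thm}

One would of course like to have Conjecture \ref{conj} with no hypothesis at all. We do not prove this. We show that it is exactly as hard as the standard conjecture, already for divisors, which were the motivating case in \cite{Fu}.

\begin{thm}[cf.\ Theorem \ref{equiv}]\label{equiv0}
The following statements, each made for all smooth complex projective varieties, are equivalent:
\begin{enumerate}
\item[(a)] the Lefschetz standard conjecture;
\item[(b)] Conjecture \ref{conj};
\item[(c)] on a variety of dimension $2p+1$, every Hodge class of degree $2p$ annihilated by a big divisor is supported on a divisor.
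\end{enumerate}
\end{thm}

There are three ingredients in the proofs:
\begin{itemize}
\item Every big class polarizes the space of classes which vanish on all varieties of dimension $<k$ (Lemma \ref{positivity}). This use of the Hodge--Riemann relations comes from \cite{Voi10} and \cite[Proposition 3.5]{Fu}. An orthogonality relation then replaces the adjoint correspondences and projectors of \cite{Fu}.
\item On a suitable blow-up, the kernels of big classes can be prescribed with considerable freedom (Proposition \ref{prescribe}).
\item A nodal hypersurface of large degree through a given subvariety, of the kind used by Thomas \cite{Tho}, carries after resolution a big divisor with an explicit class in its kernel (Proposition \ref{nodal}).
\end{itemize}

The paper is organized as follows. We study the defect in \S\ref{secdefect}, and prove Theorem \ref{main0} and its unconditional consequences in \S\ref{seckernel}. Theorems \ref{converse0} and \ref{equiv0} are proved in \S\ref{secconverse} and \S\ref{secstandard}, which are independent of each other. In \S\ref{secfinal} we relax the bigness assumption and comment on low degrees.

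\section{Generalities on the Defect}\label{secdefect}
Varieties are defined over $\C$ and are connected unless otherwise stated. A divisor and its class are denoted by the same letter. We use two standard facts throughout.
\begin{itemize}
\item The classes supported on a closed subset of a smooth projective variety are the Gysin images of the classes on a resolution of this subset \cite[8.2.8]{Del3}.
\item A morphism $f:X\to X'$ of smooth projective varieties satisfies $f^*N^c\subset N^c$ and $f_*N^c\subset N^{c+\dim X'-\dim X}$ \cite{AK}.
\end{itemize}

A real $(-1)^k$-symmetric form $q$ on a Hodge structure of weight $k$ is called \emph{semi-positive} if the Hodge decomposition is orthogonal for $q(x,\bar y)$ and
$$(-1)^{k(k-1)/2}\,i^{a-b}\,q(x,\bar x)\geq0\quad\text{for $x$ of type $(a,b)$.}$$
It is a \emph{polarization} if the inequality is strict for $x\neq0$. Twisting a polarization by the Weil operator gives, up to a sign depending only on $k$, a Euclidean scalar product. The adjoint $\rho^\dagger$ of a morphism $\rho$ of polarized Hodge structures of weight $k$ is therefore a Euclidean adjoint. In particular $\rho\rho^\dagger$ is diagonalizable over $\R$, with kernel $\Ker\rho^\dagger$.

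Let $X$ be smooth projective of dimension $n$. For $\gamma\in H^{2n-2k}(X,\R)$ we put $q_\gamma(x,y)=\int_X\gamma xy$ on $H^k(X,\R)$. When $\gamma=A^{n-k}$ with $A$ ample, we simply write $q_A$.

\begin{defi}
Fix $k$. We set $N(X):=N^1H^k(X)$. We denote by $T(X)\subset H^k(X)$ the sub-Hodge structure of classes $\alpha$ such that $g^*\alpha=0$ for every morphism $g:Y\to X$ from a smooth projective variety of dimension $<k$.
\end{defi}

By the first fact above, $T(X)$ is the annihilator of $N^{n-k+1}H^{2n-k}(X)$ under Poincar\'e duality. Both $N$ and $T$ are preserved by pull-backs. By the second fact and duality, both are also preserved by push-forwards between varieties of the same dimension.

\begin{lemma}\label{positivity}
Let $k\leq n$, let $A$ be ample, and let $E\subset X$ be a subvariety of dimension $k$, with resolution $g:\tilde E\to X$.
\begin{enumerate}
\item[(i)] $q_A$ polarizes $T(X)$.
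\item[(ii)] $q_{[E]}$ is semi-positive on $T(X)$, with radical $T(X)\cap\Ker g^*$.
\item[(iii)] $q_\gamma(T(X),N(X))=0$ for every algebraic class $\gamma$, and $T(X)\cap N(X)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class in $T(X)$ vanishes on a smooth complete intersection of dimension $k-1$ of multiples of $A$, so it is primitive. Thus (i) follows from the Hodge--Riemann relations. Since $g^*T(X)\subset T(\tilde E)$, assertion (ii) follows from (i) for $\tilde E$. As $\dim\tilde E=k$, the space $T(\tilde E)$ is the annihilator of $N(\tilde E)$, and $N(\tilde E)$ contains $g^*N(X)$. This gives the orthogonality in (iii) for $\gamma=[E]$, hence for all algebraic $\gamma$. Taking $\gamma=A^{n-k}$ and using (i), we get $T(X)\cap N(X)=0$.
\end{proof}

It follows that the Hodge structure
$$\Def^k(X):=H^k(X)/\left(T(X)\oplus N(X)\right)$$
has dimension $\delta_k(X)$. For $k>n$ we have $T(X)=0$, and $N(X)=H^k(X)$ by affine vanishing, so we set $\delta_k(X)=0$.

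\begin{prop}\label{defect}
\begin{enumerate}
\item[(i)] $\delta_k(X)=0$ if $k\leq2$ or $k\geq n$.
\item[(ii)] $\delta_k(X)=0$ if some cycle in $\CH^k(X\times X)_\Q$ induces an injection $H^{2n-k}(X)\to H^k(X)$.
\item[(iii)] If a morphism $f:X'\to X$ of smooth projective varieties is surjective on $\CH_0\otimes\Q$, then $\delta_k(X)\leq\delta_k(X')$.
\item[(iv)] $\delta_k$ is a stable birational invariant.
\item[(v)] If $X_1\subset X$ is a smooth ample divisor, then $\delta_k(X_1)\leq\delta_k(X)$.
\end{enumerate}
\end{prop}
Assertion (ii) is a version of the well-known compatibility of the coniveau filtration with duality under the standard conjecture (cf.\ \cite[Proposition 1.4]{Via}).

\begin{proof}
(i) For $k\leq1$ the two spaces defining $\delta_k$ are zero, and for $k=n$ they coincide. For $k=2$, apply the hard Lefschetz theorem and the Lefschetz theorem on $(1,1)$-classes.

(ii) The space $N^{n-k+1}H^{2n-k}(X)$ is spanned by Gysin images of $H^{k-2}(Y)$ with $\dim Y=k-1$. The composite $H^{k-2}(Y)\to H^k(X)$ is induced by a cycle of dimension $n-1$ on $Y\times X$, so its image lies in $N(X)$. Thus $N^{n-k+1}H^{2n-k}(X)$ injects into $N(X)$.

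(iii) By \cite{BS}, the diagonal of $X$ is rationally equivalent, with $\Q$-coefficients, to the sum of a cycle on $S\times X$, where $S$ is a divisor, and a cycle on $X\times f(X')$. Lift the second cycle to $X\times X'$ and resolve its components. We get smooth projective $n$-folds $W_i$, morphisms $a_i:W_i\to X$ and $b_i:W_i\to X'$, and numbers $c_i\in\Q$, such that
$$\alpha\equiv\sum_ic_i\,a_{i*}b_i^*f^*\alpha\pmod{N(X)}\quad\text{for all }\alpha\in H^k(X).$$
Since $a_{i*}b_i^*$ preserves $T$ and $N$, the map $f^*:\Def^k(X)\to\Def^k(X')$ is injective.

(iv) Let $f:X'\to X$ be a birational morphism or the projection $X\times\PP^m\to X$. Then $H^k(X')=f^*H^k(X)+N(X')$, so the injection in (iii) is also surjective.

(v) For $k<\dim X_1$ the map $\Def^k(X)\to\Def^k(X_1)$ is surjective by the weak Lefschetz theorem. Otherwise (i) applies.
\end{proof}

We shall also need the dual of $\Def^k(X)$. For $k\leq n$ and a fixed ample $A$, let $K(X)\subset H^k(X)$ be the $q_A$-orthogonal of $T(X)\oplus N(X)$. It has dimension $\delta_k(X)$. It consists of primitive classes, because $A\cdot H^{k-2}(X)\subset N(X)$. By Lemma \ref{positivity}(i), $K(X)\cap T(X)=0$. A product of varieties is always polarized by the sum of the polarizations of its factors.

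\begin{lemma}\label{product}
For any smooth projective $X'$, we have $\pr_1^*K(X)\subset K(X\times X')$.
\end{lemma}
\begin{proof}
Let $A'$ be the polarization of $X'$, let $n'=\dim X'$, and let $\iota:X\to X\times X'$ be a fibre of $\pr_2$. If $\beta\in K(X)$, then $A^{n-k+1}\beta=0$. Hence $(A+A')^{n+n'-k}\pr_1^*\beta$ is a multiple of $\iota_*(A^{n-k}\beta)$. So $q_{A+A'}(\alpha,\pr_1^*\beta)$ is a multiple of $q_A(\iota^*\alpha,\beta)$, and $\iota^*$ preserves $T\oplus N$.
\end{proof}

\section{The Kernel of a Big Class}\label{seckernel}
Let $\Lambda$ be $\Q$ or $\R$.

\begin{defi}[Big classes]
A class $\gamma\in H^{2i}(X,\Lambda)$ is a \emph{big $\Lambda$-class} if $\gamma=cA^i+\sum_jc_j[E_j]$, where $A$ is an ample divisor, the $E_j$ are subvarieties of codimension $i$, and $c>0$ and $c_j\geq0$ belong to $\Lambda$.
\end{defi}

For $\Lambda=\Q$ this is the notion used in \cite{Fu}. For $\Lambda=\R$, the kernel $L_\gamma$ is taken in $H^k(X,\R)$, and Conjecture \ref{conj} means $L_\gamma\subset N(X)_\R$. Here is the precise form of Theorem \ref{main0}.

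\begin{thm}\label{main}
For every big $\Lambda$-class $\gamma\in H^{2n-2k}(X,\Lambda)$, the natural map
$$L_\gamma/\left(L_\gamma\cap N(X)_\Lambda\right)\longrightarrow\Def^k(X)_\Lambda$$
is injective.
\end{thm}
\begin{proof}
By Lemma \ref{positivity}(i) and (ii), $q_\gamma$ polarizes $T(X)_\Lambda$, so it is non-degenerate there. Suppose that $x\in L_\gamma$ is of the form $x=y+z$ with $y\in T(X)_\Lambda$ and $z\in N(X)_\Lambda$. By Lemma \ref{positivity}(iii), we have $q_\gamma(y,y')=q_\gamma(x,y')=0$ for all $y'\in T(X)_\Lambda$. Hence $y=0$.
\end{proof}

\begin{cor}\label{cases}
Conjecture \ref{conj} holds for $X$, in all degrees and for all real big classes, in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is rationally dominated by a smooth projective variety satisfying the Lefschetz standard conjecture, for instance by a product of curves, surfaces, abelian varieties and hyper-K\"ahler varieties of $K3^{[m]}$-type;
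\item[(ii)] $\CH_0(X)_\Q$ is supported on a subvariety of dimension at most $3$, for instance $X$ is a uniruled fourfold;
\item[(iii)] $X$ is obtained from a variety as in (i) or (ii) by successively taking smooth ample divisors.
\end{enumerate}
\end{cor}
\begin{proof}
In each case Proposition \ref{defect} gives $\delta_k(X)=0$ for all $k$. For the examples in (i), see \cite{Kle} and \cite{CM}.
\end{proof}

The next lemma will be our source of big classes.

\begin{lemma}\label{open}
Let $\tau:M'\to M$ be the blow-up of a smooth projective variety along a smooth centre, and let $A$ be very ample on $M$. Then $\tau^*A^i+\sigma$ is a big $\Lambda$-class for every sufficiently small algebraic class $\sigma\in H^{2i}(M',\Lambda)$.
\end{lemma}
\begin{proof}
Let $E$ be the exceptional divisor, and choose $m$ such that $B=m\tau^*A-E$ is very ample. The class $(m\tau^*A)^i-B^i=E\cdot\sum_a(m\tau^*A)^aB^{i-1-a}$ is effective, since $\tau^*A$ and $B$ are base point free. Next, a subvariety $W$ of codimension $i$ is a component of a complete intersection of members of $|dB|$ for some $d$. So both classes $d^iB^i\pm[W]$ are effective. It remains to let $[W]$ run through a basis of the algebraic classes.
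\end{proof}

\section{Conjecture \ref{conj} implies the Vanishing of the Defect}\label{secconverse}
We first construct big classes on blow-ups whose kernels solve a given eigenvalue problem. We then use them to prove Theorem \ref{converse0}.

\subsection{Big classes with prescribed kernel}
Let $k\geq2$. With the convention $0!!=(-1)!!=1$, put
$$w_m=\frac1{(2m-1)!!},\qquad\kappa_l=(-1)^l\frac{(2l)!!}{(2l-1)!!}\qquad(m,l\geq0).$$
For $l\geq1$, both $\kappa_l$ and $\kappa_l-1$ have sign $(-1)^l$.

\begin{lemma}\label{hankel}
For each $l\geq1$ there are rational numbers $u_{l,0}=1,u_{l,1},\dots,u_{l,l}$ such that $\sum_{i=0}^lu_{l,i}w_{i+z}$ equals $\kappa_l$ for $z=0$ and vanishes for $z=1,\dots,l$.
\end{lemma}
\begin{proof}
The quotient $w_{i+z}/w_{l+z}=\prod_{j=i+1}^l(2z+2j-1)$ is a polynomial in $z$ of degree $l-i$. Hence we can write $\prod_{j=1}^l(2z-2j)=\sum_iu_{l,i}w_{i+z}/w_{l+z}$. The leading coefficients give $u_{l,0}=1$. Now evaluate at $z=0,\dots,l$.
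\end{proof}

We use these constants to normalize two polarizations.
\begin{itemize}
\item Let $M$ be smooth projective of dimension $n\geq2k$, with a very ample divisor $A$. We let $\phi_M$ be the form on $H^k(M)$ for which the Lefschetz decomposition is orthogonal and which equals $\kappa_lq_A$ on $A^lH^{k-2l}(M)_\prim$. Since $\kappa_0=1$ and $K(M)$ is primitive,
\begin{equation}\label{orth}
\phi_M(N(M),K(M))=0.
\end{equation}
\item Let $Y$ be smooth projective of pure dimension $k-1$, possibly disconnected, with an ample divisor $h$. Every $b\in H^k(Y)$ is uniquely $\sum_{l\geq1}h^lb_l$ with $b_l\in H^{k-2l}(Y)_\prim$. We put
$$\psi_Y(b,b')=\sum_{l\geq1}(\kappa_l-1)\int_Yh^{2l-1}b_lb'_l.$$
\end{itemize}
Both forms are rational, and they are polarizations by the Hodge--Riemann relations.

\begin{prop}[Prescribed kernels]\label{prescribe}
Let $Y_1,\dots,Y_e\subset M$ be disjoint smooth closed subsets of pure dimension $k-1$, each with an ample divisor. There is a blow-up $\tau:M'\to M$ along a smooth centre with the following property. For all $t_1,\dots,t_e\in\Lambda$, there is a big $\Lambda$-class $\gamma\in H^{2n-2k}(M',\Lambda)$ such that $\tau_*(L_\gamma\otimes_\Lambda\R)$ contains the radical of the form
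\begin{equation}\label{form}
\phi_M(\alpha,\alpha')+\sum_{a=1}^et_a\,\psi_{Y_a}(\alpha|_{Y_a},\alpha'|_{Y_a})
\end{equation}
on $H^k(M,\R)$. In particular, if Conjecture \ref{conj} holds in degree $k$ for the big $\Lambda$-classes on $M'$, then this radical lies in $N(M)_\R$.
\end{prop}
\begin{proof}
Let $Y_0\subset M$ be a general linear section of dimension $k-1$, polarized by $A$. It is disjoint from the other $Y_a$ because $n\geq 2k$. By the weak Lefschetz theorem, its Gysin map is injective in degrees $\geq k$. So restriction to $Y_0$ kills $H^k(M)_\prim$ and sends $H^{k-2l}(M)_\prim$ to primitive classes for $l\geq1$. It follows that
$$\phi_M(\alpha,\alpha')=q_A(\alpha,\alpha')+\psi_{Y_0}(\alpha|_{Y_0},\alpha'|_{Y_0}).$$
Thus (\ref{form}) equals $q_A+\sum_{a=0}^et_a\psi_{Y_a}$, with $t_0=1$. We let $\tau$ be the blow-up of $Y_0\sqcup\dots\sqcup Y_e$.

Consider one centre, and drop the index $a$. Let $c=n-k+1>k$ be the codimension of $Y$. Let $j:E\to M'$ be the exceptional divisor over $Y$, let $\pi:E\to Y$ be the projection, and put $\xi=j^*E$. For rational $\varepsilon>0$, there is an algebraic $\Lambda$-class
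$$\sigma=\sum_{m=1}^k\xi^{c-1-m}\pi^*y_m,\qquad y_m\in H^{2m-2}(Y,\Lambda),$$
such that
\begin{equation}\label{moments}
\pi_*\sigma=0,\qquad\pi_*(\xi^m\sigma)=t\,\varepsilon^mw_m\,h^{m-1}\quad(1\leq m\leq k).
\end{equation}
Indeed, the first equality is automatic. The others form a triangular system in the $y_m$, with $\pm1$ on the diagonal and Segre classes of the normal bundle, up to sign, elsewhere. Moreover $\sigma\to0$ as $\varepsilon\to0$. By Lemma \ref{open},
$$\gamma:=\tau^*A^{n-k}+\sum_{a=0}^ej_{a*}\sigma_a$$
is a big $\Lambda$-class for small $\varepsilon$.

By the blow-up formula \cite[Theorem 7.31]{Voi02}, a class $x\in H^k(M',\R)$ is the sum of $\tau^*\alpha$, where $\alpha=\tau_*x$, and of one term $\sum_{i\geq1}j_*(\xi^{i-1}\pi^*b_i)$ for each centre. Here the $b_i\in H^{k-2i}(Y,\R)$ are arbitrary. With $b_0=\alpha|_Y$, we have $j^*x=\sum_{i\geq0}\xi^i\pi^*b_i$. Write the Lefschetz decompositions
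$$b_i=\sum_{l\geq\max(i,1)}h^{l-i}b_{i,l},\qquad b_{i,l}\in H^{k-2l}(Y,\R)_\prim,$$
and use primes for a second class $x'$. Since $n-k>\dim Y$, the class $\tau^*A^{n-k}$ vanishes on $E$, so $\int_{M'}\tau^*A^{n-k}xx'=q_A(\alpha,\alpha')$. Since $h^{2l}b_{i,l}=0$, the equalities (\ref{moments}) give
\begin{equation}\label{local}
\int_{M'}j_*\sigma\cdot xx'=t\sum_{l\geq1}\ \sum_{\substack{0\leq i,i'\leq l\\(i,i')\neq(0,0)}}\varepsilon^{i+i'}w_{i+i'}\int_Yh^{2l-1}b_{i,l}\,b'_{i',l}.
\end{equation}

Given $\alpha$, we now choose its lift $x$ by setting $b_{i,l}=\varepsilon^{-i}u_{l,i}b_{0,l}$ for every centre. By Lemma \ref{hankel}, the terms of (\ref{local}) with $i'\geq1$ cancel. Those with $i'=0$ add up to $t\,\psi_Y(b_0,b'_0)$, since the omitted term $(0,0)$ changes $\kappa_l$ into $\kappa_l-1$. Therefore $q_\gamma(x,x')$ equals (\ref{form}) for every $x'$. If $\alpha$ is in the radical of (\ref{form}), then $\gamma x=0$ by Poincar\'e duality. The last assertion holds because $\tau_*N(M')\subset N(M)$.
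\end{proof}

\subsection{The proof of the converse}
\begin{thm}[= Theorem \ref{converse0}]\label{converse}
Let $X$ be a smooth projective variety and $0\leq k\leq\dim X$.
\begin{enumerate}
\item[(i)] $\delta_k(X)=0$ if and only if Conjecture \ref{conj} holds in degree $k$ for the big $\R$-classes on all smooth projective varieties stably birational to $X$.
\item[(ii)] If Conjecture \ref{conj} holds in degree $k$ for the big $\Q$-classes on all smooth projective varieties stably birational to powers of $X$, then $\delta_k(X)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The `only if' part of (i) follows from Theorem \ref{main} and Proposition \ref{defect}(iv). For the rest we may assume $k\geq3$.

As $H^k(X)$ is finite dimensional, there is a morphism $g:Y\to X$ with $\Ker g^*=T(X)$, where $Y$ is smooth projective, possibly disconnected, of dimension $<k$. Multiplying its components by projective spaces, we may assume that $Y$ has pure dimension $k-1$. Choose an embedding $Y\subset\PP^m$ with $m\geq2k$. Together with $g$, it embeds $Y$ in $M:=X\times\PP^m$. Put $U=H^k(Y)$, polarized by $\psi=\psi_Y$.

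Take a class in $K(X)$ and let $\beta\in K(M)$ be its pull-back (Lemma \ref{product}). Since $K(X)\cap T(X)=0$, it suffices to prove that $\beta|_Y=0$. We may assume $U\neq0$.

\medskip
(i) Let $\rho:H^k(M)\to U$ be the restriction, and let $\rho^\dagger$ be its adjoint for $\phi_M$ and $\psi$. Let $u\in U_\R$ be an eigenvector of $\rho\rho^\dagger$, with eigenvalue $\theta$, and put $\alpha=\rho^\dagger u$. If $\theta=0$, then $\alpha=0$. Otherwise $\alpha$ is in the radical of $\phi_M-\theta^{-1}\psi(\rho\,\cdot,\rho\,\cdot)$. In both cases $\alpha\in N(M)_\R$, by Proposition \ref{prescribe}. By (\ref{orth}),
$$\psi(u,\beta|_Y)=\phi_M(\alpha,\beta)=0.$$
The eigenvectors span $U_\R$, so $\beta|_Y=0$.

\medskip
(ii) The eigenvalue $\theta$ need not be rational. We shall replace the scalar $\theta^{-1}$ by a rational symmetric matrix.

\emph{Step 1: a power of $M$.} Let $r=8\dim U$, and let $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_r$ be a set divided into $r$ blocks of $2k$ elements. Put $P=M^\Omega$. The group $G=\prod_s\mathfrak S(\Omega_s)$ acts on $P$, and we set $H=H^k(P)^G$, polarized by $\phi_P$. Fix a point $o\in M\setminus Y$. For $I\subset\Omega$, let $g_I:Y\to P$ have coordinates $y$ on $I$ and $o$ outside $I$. For $I\neq\emptyset$ these maps are embeddings with pairwise disjoint images, while $g_\emptyset^*=0$ on $H^k$.

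Call $v=(|I\cap\Omega_s|)_s\in\{0,\dots,2k\}^r$ the \emph{type} of $I$. For $\alpha\in H$, the class $\alpha(v):=g_I^*\alpha\in U$ depends only on the type. We claim that it is a polynomial in $v$ of degree $\leq k$ without constant term.

Indeed, consider a K\"unneth monomial $\prod_{j\in J}\pr_j^*\alpha_j$ of degree $k$ with all $\deg\alpha_j>0$, so that $1\leq|J|\leq k$. Its pull-back by $g_I$ is zero unless $I\supset J$, and it is the same for all $I\supset J$. If $J$ has type $(j_s)$, the proportion of the subsets of type $v$ which contain $J$ is $\prod_s\binom{v_s}{j_s}/\binom{2k}{j_s}$. Averaging over all $I$ of type $v$ proves the claim.

Let $\ell_s(\alpha)$ be the coefficient of $v_s$ in $\alpha(v)$. The coefficients of a polynomial of degree $\leq2k$ are fixed rational linear combinations of its values on $\{0,\dots,2k\}^r$. Hence $\ell_s:H\to U$ is a morphism of rational Hodge structures. The class $\beta_s:=\sum_{j\in\Omega_s}\pr_j^*\beta$ lies in $H\cap K(P)$ by Lemma \ref{product}, and $\beta_s(v)=v_s\,\beta|_Y$. Thus
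\begin{equation}\label{betas}
\ell_s\beta_s=\beta|_Y,\qquad\ell_{s'}\beta_s=0\quad(s'\neq s).
\end{equation}

\emph{Step 2: the available forms.} The average of $\psi(g_I^*\,\cdot,g_I^*\,\cdot)$ over all $I$ of type $v$ is a $G$-invariant form on $H^k(P)$. On $H$ it equals $\psi(\alpha(v),\alpha'(v))$. This is a polynomial in $v$ of degree $\leq2k$, with quadratic part $\sum_{s,s'}v_sv_{s'}\psi(\ell_s\alpha,\ell_{s'}\alpha')$. By interpolation again, for every symmetric matrix $S\in M_r(\Q)$ the form
\begin{equation}\label{formS}
\phi_P(\alpha,\alpha')-\sum_{s,s'}S_{ss'}\,\psi(\ell_s\alpha,\ell_{s'}\alpha')
\end{equation}
on $H$ is the restriction of a $G$-invariant form of the shape (\ref{form}), with centres $g_I(Y)$ and rational coefficients. By $G$-invariance, the radical of the restriction lies in the radical of the whole form. Now $P$ is stably birational to a power of $X$. So Proposition \ref{prescribe} shows that the radical of (\ref{formS}) on $H_\R$ lies in $N(P)_\R$.

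\emph{Step 3: the eigenvalue problem.} Permutations of the blocks are isometries of $H$ which permute the $\ell_s$. Hence $\ell_s\ell_{s'}^\dagger$ depends only on whether $s=s'$. Put
$$R=\ell_1\ell_1^\dagger-\ell_1\ell_2^\dagger=\tfrac12(\ell_1-\ell_2)(\ell_1-\ell_2)^\dagger.$$
This endomorphism of $U$ is rational and diagonalizable over $\R$. Its eigenvalues are therefore totally real algebraic numbers of degree $\leq\dim U$. Let $u\in U_\R$ be an eigenvector, with eigenvalue $\theta$. For $c\in\R^r$ with $\sum c_s=0$, put $\alpha_c=\sum_sc_s\ell_s^\dagger u$. Then $\ell_s\alpha_c=\theta c_su$.

We claim that $\alpha_c\in N(P)_\R$ for some such $c\neq0$. If $\theta=0$, then $\alpha_c=0$ for $c=(1,-1,0,\dots,0)$. If $\theta\neq0$, Lemma \ref{symmetric} below provides a symmetric $S\in M_r(\Q)$ and $c\neq0$ with $\sum c_s=0$ and $Sc=\theta^{-1}c$. For every $\alpha'\in H_\R$ we then have
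$$\sum_{s,s'}S_{ss'}\,\psi(\ell_s\alpha_c,\ell_{s'}\alpha')=\sum_{s'}c_{s'}\,\psi(u,\ell_{s'}\alpha')=\phi_P(\alpha_c,\alpha').$$
So $\alpha_c$ is in the radical of (\ref{formS}), and Step 2 proves the claim.

Finally, (\ref{orth}) and (\ref{betas}) give $0=\phi_P(\alpha_c,\beta_s)=c_s\,\psi(u,\beta|_Y)$ for all $s$. Thus $\beta|_Y$ is orthogonal to every eigenvector of $R$, and it vanishes.
\end{proof}

It remains to prove the following variant of a classical fact (cf.\ \cite{Kra}).

\begin{lemma}\label{symmetric}
Let $\lambda$ be a totally real algebraic number of degree at most $d$. There are a symmetric matrix $S\in M_{8d}(\Q)$ and a non-zero $c\in\R^{8d}$ with $Sc=\lambda c$ and $\sum c_s=0$.
\end{lemma}
\begin{proof}
The trace form of $\Q(\lambda)$ is positive definite. By diagonalization and the four squares theorem, it embeds isometrically in the standard space $\Q^{4d}$. Compose with $y\mapsto(y,-y)\in\Q^{8d}$. The image consists of vectors with coordinate sum zero, and multiplication by $\lambda$ is self-adjoint on it. Extend this operator by zero on the orthogonal complement.
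\end{proof}

\section{The Case of Divisors implies the Lefschetz Standard Conjecture}\label{secstandard}
We construct the big divisors in the first subsection. In the second we check that coniveau can be read off from a very general section. The third contains the proof of Theorem \ref{equiv0}.

\subsection{Big divisors on nodal hypersurfaces}\label{subnodal}
Let $p\geq1$. Let $M$ be smooth projective of dimension $2p+2$, with a very ample divisor $A$. Let $Z\subset M$ be a smooth connected subvariety of dimension $p+1$, with normal bundle $\mathcal N$ and degree $a=\int_ZA^{p+1}$.

We recall the construction in \cite[\S4]{Tho}. For $d\gg0$, a general $V\in|\mathcal I_Z(dA)|$ is smooth outside $Z$. The differential of its equation is a general section of $\mathcal N^\vee(dA)$, and it vanishes transversally at
\begin{equation}\label{nu}
\nu=\int_Zc_{p+1}(\mathcal N^\vee(dA))=a\,d^{p+1}+O(d^p)
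\end{equation}
points. These are the singular points of $V$. Near each of them there are coordinates $y_0,\dots,y_p,z_0,\dots,z_p$ with $Z=\{y=0\}$ and $V=\{\sum y_iz_i=0\}$.

Let $\tilde V$ be the blow-up of $V$ at these nodes and $f:\tilde V\to M$ the natural map. We still write $A$ for $f^*A$. The exceptional divisor $F=\sum_{i=1}^\nu F_i$ is a disjoint union of smooth quadrics of dimension $2p$. The strict transform $\tilde Z$ meets $F_i$ transversally in a linear space $\Pi_i\simeq\PP^p$.

\begin{prop}\label{nodal}
Let $\alpha\in H^{2p}(M)$ be the Hodge class defined, via the hard Lefschetz theorem, by $A^2\alpha=A[Z]$. For $d\gg0$ there is $t\in\Q$ such that the $\Q$-divisor $D=A-tF$ on $\tilde V$ is big and annihilates the Hodge class
$$x=[\tilde Z]-\tfrac12(-F)^p-\tfrac1df^*\alpha\in H^{2p}(\tilde V).$$
\end{prop}
\begin{proof}
Let $h=-F|_{F_i}$ be the hyperplane class of the quadric $F_i$. The group $H^{2p}(F_i)$ has basis $h^p$ and $\eta_i=[\Pi_i]-\frac12h^p$, and
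$$x|_{F_i}=\eta_i,\qquad h\eta_i=0,\qquad\int_{F_i}\eta_i^2=\frac{(-1)^p}2.$$

\emph{Existence of $t$.} Since $AF=0$, we have $f_*(Ax)=A[Z]-A^2\alpha=0$. Regard $Ax$ as a class in $H_{2p}(\tilde V)$. As $M\setminus V$ is smooth and affine, $H_{2p}(V)\to H_{2p}(M)$ is an isomorphism. So $Ax$ maps to zero in $H_{2p}(V)=H_{2p}(\tilde V,F)$, and it comes from $H_{2p}(F)$. In other words, $Ax$ is the Gysin image of $\sum_i(c_i\eta_i+c_i'h^p)$ for some $c_i,c_i'\in\Q$. Restricting to $F_i$ gives $0=-c_i'h^{p+1}$, so $c_i'=0$. Therefore
\begin{equation}\label{Ax}
Ax=\sum_ic_i\,F_i\,x.
\end{equation}

Now let $V$ vary in the open subset of $|\mathcal I_Z(dA)|$ described above. The $\tilde V$ form a smooth family, whose monodromy fixes $A$ and $x$ and permutes the $F_i$. This permutation action is transitive. Indeed, the pairs $(V,z)$ with $V$ singular at $z\in Z$ form a projective bundle over $Z$, hence an irreducible variety. Averaging (\ref{Ax}) over the permutations, we obtain $Ax=tFx$ with $t=\frac1\nu\sum c_i$. Thus $Dx=0$.

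\emph{The size of $t$.} On the one hand,
$$\int_{\tilde V}Ax^2=t\int_{\tilde V}Fx^2=(-1)^p\,\frac{t\nu}2.$$
On the other hand, $AF=0$ and $f_*(Ax)=0$ give
$$\int_{\tilde V}Ax^2=\int_{\tilde V}Ax[\tilde Z]=\int_{\tilde V}A[\tilde Z]^2-\frac1d\int_ZA\alpha.$$
The class $\alpha$ does not depend on $d$. The first term on the right can be computed on a general hyperplane section, which avoids the nodes. By the self-intersection formula, it equals
$$\int_ZA\cdot\frac{c(\mathcal N)}{1+dA}=(-1)^pa\,d^p+O(d^{p-1}).$$
Comparing with (\ref{nu}), we find $t=2/d+O(d^{-2})$. In particular $t>0$.

\emph{Bigness.} Let $m$ be large and divisible. A section of $\mathcal O_V(mA)$ vanishing to order $mt$ at every node gives a section of $mD$. The nodes have multiplicity $2$, so
$$h^0(\tilde V,mD)\geq\left(d\int_MA^{2p+2}-2\nu\,t^{2p+1}\right)\frac{m^{2p+1}}{(2p+1)!}-O(m^{2p}).$$
Since $\nu t^{2p+1}=O(d^{-p})$, the leading coefficient is positive for $d\gg0$.
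\end{proof}

\subsection{Coniveau and very general sections}
The following lemma is an instance of the usual spreading argument (cf.\ \cite[\S2]{Tho} and \cite{Voi13}).

\begin{lemma}\label{spread}
Let $M$ be smooth projective, $A$ very ample, $Z\subset M$ smooth of codimension $\geq2$, and $k\geq2$. For $d\gg0$, let $V$ be a very general intersection of $s\leq\dim M-k$ members of $|\mathcal I_Z(dA)|$. If $\alpha\in H^k(M)$ vanishes on a dense Zariski open subset of $V\setminus Z$, then $\alpha\in N(M)$.
\end{lemma}
\begin{proof}
A class lies in $N(M)$ if and only if its pull-back to the blow-up along $Z$ is supported on a divisor. On this blow-up the linear system becomes very ample. So we may assume that $Z=\emptyset$ and that we are given a very ample system $|B|$.

Let $\Sigma=|B|^s$, and let $\mathcal V\subset M\times\Sigma$ be the universal intersection, with fibres $V_b$. The projection $\pi:\mathcal V\to M$ is a fibre product of projective bundles. Since $H^k(M)$ is countable, it suffices to treat one class $\alpha$. Suppose that the set of $b$ with $V_b$ smooth and $\alpha|_{V_b}\in N(V_b)$ is not contained in a countable union of proper closed subsets of $\Sigma$. We must show that $\alpha\in N(M)$.

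The pairs $(b,S)$, with $S\subset V_b$ an effective divisor, are parametrized by countably many varieties. Stratify these so that the complements $V_b\setminus S$ form topological fibrations. The vanishing of $\alpha$ on $V_b\setminus S$ then holds on a union of strata, one of which dominates $\Sigma$. Taking a multisection, we find a divisor $\mathcal S\subset\mathcal V$ such that $\alpha|_{V_b}$ is supported on $\mathcal S_b$ for general $b$.

Let $j:\tilde{\mathcal S}\to\mathcal V$ be a resolution of $\mathcal S$. Over a dense open subset of $\Sigma$, the class $\alpha$ is an invariant section of the image of the Gysin morphism of local systems $H^{k-2}(\tilde{\mathcal S}_b)\to H^k(V_b)$. These local systems are semisimple, and their invariant sections come from the projective total spaces \cite[4.2.6 and 4.1.1]{Del2}. Hence there is $\zeta\in H^{k-2}(\tilde{\mathcal S})$ with $(j_*\zeta)|_{V_b}=\alpha|_{V_b}$.

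By the projective bundle formula, $j_*\zeta=\pi^*\alpha'+\omega$, where $\alpha'\in H^k(M)$ and $\omega$ is in the ideal generated by the divisor classes of $\Sigma$. Then $\pi^*\alpha'\in N(\mathcal V)$. As $\pi$ is Zariski locally trivial, $\alpha'\in N(M)$. Moreover $\omega|_{V_b}=0$, so $\alpha'|_{V_b}=\alpha|_{V_b}$. The weak Lefschetz theorem gives $\alpha=\alpha'$.
\end{proof}

\subsection{The proof of the equivalence}
For $p\geq1$, let $({\rm c}_p)$ denote statement (c) of Theorem \ref{equiv0} for all smooth projective varieties of dimension $2p+1$.

\begin{thm}\label{equiv}
If $({\rm c}_1),\dots,({\rm c}_p)$ hold, then numerical and homological equivalence coincide for $p$-dimensional cycles with rational coefficients on every smooth projective variety. Consequently, the statements (a), (b), (c) of Theorem \ref{equiv0} are equivalent.
\end{thm}
\begin{proof}
We take $k=2p$. We first deduce from $({\rm c}_p)$ the following assertion.

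\medskip
$(*)$ \emph{Let $M$ be smooth projective of dimension $m\geq2p+2$, let $A$ be very ample, and let $Z\subset M$ be smooth and connected of dimension $p+1$. Then the class $\alpha\in H^{2p}(M)$ defined by $A^{m-2p}\alpha=A[Z]$ lies in $N(M)$.}
\medskip

Suppose first that $m=2p+2$, and take $V$ very general in \S\ref{subnodal}. By Proposition \ref{nodal} and $({\rm c}_p)$, the class $x$ lies in $N(\tilde V)$. So does $f^*\alpha$, since the other two terms of $x$ are algebraic. Lemma \ref{spread} gives $\alpha\in N(M)$.

In general, let $s=m-2p-2$, and let $M_1$ be a very general intersection of $s$ members of $|\mathcal I_Z(eA)|$, with $e\gg0$. It is smooth outside $Z$ by Bertini's theorem. It is also smooth along $Z$. Indeed, $s$ general sections of the globally generated bundle $\mathcal N^\vee(eA)$, of rank $m-p-1$, are dependent only in codimension $p+2>\dim Z$. On $M_1$ we have $e^sA^2\alpha|_{M_1}=A[Z]$, because both sides have the same image under the isomorphism $H_{2p}(M_1)\simeq H_{2p}(M)$. By the first case $\alpha|_{M_1}\in N(M_1)$, and Lemma \ref{spread} proves $(*)$.

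We now prove the first assertion of the theorem by induction on $p$, the case of $0$-cycles being clear. Let $z$ be a numerically trivial $p$-cycle on a smooth projective $n$-fold $X$. Its pull-back to a resolution of any divisor of $X$ is a numerically trivial $(p-1)$-cycle, hence is homologically trivial. Thus $[z]$ annihilates $N(X)$. It also annihilates $T(X)$, because $p<2p$. If $n\leq2p$, then $[z]=0$ by Proposition \ref{defect}(i). Otherwise, fix a very ample $A_X$ and write $[z]=A_X^{n-2p}\beta$. Then $\beta$ is a Hodge class in $K(X)$.

Let $g:W\to X$ be a resolution of any $p$-dimensional subvariety. Embed $Z:=W\times\PP^1$ in some $\PP^r$ with $r\geq2$. Together with $g$, this embeds $Z$ in $M:=X\times\PP^r$, which we polarize by $A=A_X+\mathcal O(1)$. The class $\alpha$ of $(*)$ lies in $N(M)$, while $\pr_1^*\beta\in K(M)$ by Lemma \ref{product}. Hence
$$0=q_A(\alpha,\pr_1^*\beta)=\int_ZA\cdot\pr_1^*\beta=\deg(A|_{\PP^1})\int_Wg^*\beta.$$
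So $\beta$ is orthogonal to all $p$-cycles. In particular $q_{A_X}(\beta,\beta)=\int_X[z]\beta=0$. As $\beta$ is a primitive Hodge class, the Hodge--Riemann relations give $\beta=0$. Thus $[z]=0$, which completes the induction.

If numerical and homological equivalence coincide on $X\times X$, then $X$ satisfies the Lefschetz standard conjecture \cite[\S\S4--5]{Kle}. Hence (c) implies (a). That (a) implies (b) is Fu's theorem; it also follows from Theorem \ref{main} and Proposition \ref{defect}(ii). Finally (b) implies (c), since the class of a big divisor is big by Kodaira's lemma.
\end{proof}

\section{Final Remarks}\label{secfinal}
\begin{rmk}[Classes which are not big]
Let $\gamma=\sum c_i[E_i]+\eta$, where $c_i>0$, the $E_i$ are subvarieties of dimension $k$, and $\eta$ is a limit of effective real classes. Suppose that every class in $H^k(X)$ which vanishes on all the resolutions $\tilde E_i$ lies in $N(X)$. By Lemma \ref{positivity}, $q_\gamma$ still polarizes $T(X)_\R$. So Theorem \ref{main} holds for $\gamma$, with the same proof.

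When $\eta=0$ and $\delta_k(X)=0$, this condition is also necessary for $L_\gamma\subset N(X)_\R$. Indeed, let $y+z\in T(X)\oplus N(X)$ vanish on all $\tilde E_i$. Then so does $y$, because $T(\tilde E_i)\cap N(\tilde E_i)=0$. Hence $y\in L_\gamma$, and $L_\gamma\subset N(X)_\R$ forces $y=0$. For the varieties of Corollary \ref{cases}, this characterizes the effective classes whose kernel is supported on a divisor.
\end{rmk}

\begin{rmk}[Low degrees]
Conjecture \ref{conj} holds for $k\leq2$, and we leave it open for arbitrary varieties when $k\geq3$. The spaces $N^1H^3(X)$ and $N^{n-2}H^{2n-3}(X)$ correspond to the Abel--Jacobi images of the algebraically trivial cycles of codimension $2$ and of dimension $1$. By Theorem \ref{converse0}, the case $k=3$ is therefore equivalent to the statement that these two abelian varieties always have the same dimension. For $k=4$, since $({\rm c}_1)$ is true, Theorem \ref{equiv} shows that the case of big divisors on fivefolds already implies that numerical and homological equivalence agree for $2$-cycles on all smooth projective varieties.
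\end{rmk}

\end{document}
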